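# Art gallery universality without copying

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stade and Tucker-Foltz proved that every nonempty compact semi-algebraic set is homeomorphic to the space of minimum guard sets of a simple polygon. We give a short proof that removes the main ingredient of theirs, the copying gadget. Our polygon is a rectangle with triangular spikes and has explicit coordinates. Its minimum guard sets do not change if only the vertices must be seen. The proof therefore also gives homeomorphism universality for the Point-Vertex art gallery problem, answering a question of Bertschinger, El Maalouly, Miltzow, Schnider and Weber.

## 1. Introduction

Let $P$ be a closed simple polygon. Two points of $P$ *see* each other if the segment joining them lies in $P$. A finite set $G\subseteq P$ *guards* $X\subseteq P$ if every point of $X$ is seen by a point of $G$. Let $V(P,X)$ be the space of minimum-cardinality sets guarding $X$, with the Hausdorff metric, and put $V(P)=V(P,P)$.

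### Previous results

Abrahamsen, Adamaszek and Miltzow [1] proved that the art gallery problem is $\exists\mathbb R$-complete. Bertschinger et al. [2] showed that every nonempty compact semi-algebraic set is homotopy equivalent to some $V(P)$. Their result also holds for the *Point-Vertex* problem, in which $X$ is the vertex set of $P$.

Stade and Tucker-Foltz [7] strengthened homotopy equivalence to homeomorphism for $V(P)$. Theirs is the simplest proof of this theorem that I know of. It describes the space by clauses in real variables and uses one guard for each occurrence of a variable. Copying gadgets synchronize these guards by making pairs of them cover a wall jointly. Stade [6] later used the same gadgets to prove $\exists\mathbb R$-hardness of guarding the boundary.

Copying requires whole walls to be guarded. For this reason, the revised version of [2] lists homeomorphism universality of the Point-Vertex problem as open.

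### What is new

**Theorem.** *For every nonempty compact semi-algebraic set $S$ there is a simple polygon $P$, with rational vertices, such that $V(P)$ is homeomorphic to $S$. Moreover:*

1. *$V(P,X)=V(P)$ for every $X\subseteq P$ that contains the vertices of $P$.*
2. *If $S$ has a triangulation with $n$ nonempty faces, then $P$ can be chosen to have $O(n^2)$ vertices and to need exactly $2n$ guards.*

The homeomorphism statement is the main theorem of [7]. The contribution here is a simpler proof of it, which gives (1) and (2) at no extra cost.

A thin spike in a wall can test a clause, provided that the guards involved are lined up. After barycentric subdivision, any complex can be described by two-variable clauses together with a single long clause. Guards along a parabola suit the two-variable clauses, and guards along a line suit the long one. We therefore represent each variable by one guard of each kind. These two guards do not copy each other. They move *one after the other*, each covering half of the variable's range, and this rule is itself just a two-variable clause.

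Several ingredients are borrowed. Guard segments are used in [1], and forcing one with three spikes is due to [2]. Testing a clause with a spike whose view touches the ends of guard segments is from [7]. Barycentric subdivision and the passage from simplices to faces of a cube are standard; compare [2, Section 3].

Everything needed is proved below, except for the classical triangulation theorem, which is also the starting point of [2] and [7].

> **Triangulation theorem** ([4, 5]; see [3, Theorem 9.2.1]). Every compact semi-algebraic set is homeomorphic to the geometric realization of a finite simplicial complex.

## 2. Three kinds of clauses

Triangulate $S$ and number the nonempty faces $1,\dots,n$. Let $E$ be the set of pairs $\{i,j\}$ of faces neither of which contains the other. The simplices of the barycentric subdivision are the chains of faces, that is, the sets of faces containing no pair from $E$. So $S$ is homeomorphic to

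$$
\Delta=\Big\{t\in[0,1]^n:\ \sum_i t_i=1,\quad t_it_j=0\ \text{ for all }\{i,j\}\in E\Big\}.
$$

Put $I=\{\pm1,\dots,\pm n\}$. Let $Z$ be the set of $z\in[0,1]^I$ satisfying the following *clauses*:

- **(a)** $z_i=0$ or $z_j=0$, for each $\{i,j\}\in E$;
- **(b)** $z_i=1$ or $z_{-i}=1$, for each $i=1,\dots,n$;
- **(c)** $z_{-1}=0$ or $z_{-2}=0$ or $\cdots$ or $z_{-n}=0$.

**Lemma 1.** *$Z$ is homeomorphic to $S$.*

*Proof.* Clause (b) says that $(z_i,z_{-i})$ lies on the path $(0,1)\to(1,1)\to(1,0)$ along two sides of the unit square. The function $w_i=1+z_i-z_{-i}$ maps this path homeomorphically onto $[0,2]$. On the path, $z_i=0$ if and only if $w_i=0$, and $z_{-i}=0$ if and only if $w_i=2$. Hence $Z$ is homeomorphic to

$$
\big\{w\in[0,2]^n:\ \max_i w_i=2,\quad w_iw_j=0\ \text{ for all }\{i,j\}\in E\big\}.
$$

The map $w\mapsto w/\sum_i w_i$ is a homeomorphism from this set onto $\Delta$, with inverse $t\mapsto 2t/\max_i t_i$. ∎

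## 3. The polygon

### Segments and lines

Put $h_k=4k^2$ for $k>0$ and $h_k=0$ for $k<0$. For each $k\in I$, one guard will stand on the vertical unit segment

$$
s_k=\{k\}\times[h_k,h_k+1].
$$

A vector $z\in[0,1]^I$ corresponds to the guard set $G_z=\{(k,h_k+z_k):k\in I\}$.

Every clause $C$ has the form "$z_k=c$ for some $k\in J$", where $c\in\{0,1\}$ and $J\subseteq I$. Assign to it the affine function $f_C$ in the table below, and put $d_k=h_k+c-f_C(k)$.

| Type | $J$ | $c$ | $f_C(x)$ | $d_k$ for $k>0$ | $d_k$ for $k<0$ |
|---|---|---|---|---|---|
| (a) | $\{i,j\}$ | $0$ | $4(i+j)x-4ij$ | $4(k-i)(k-j)$ | $4ij-4(i+j)k$ |
| (b) | $\{i,-i\}$ | $1$ | $2i(x+i)+1$ | $2(k-i)(2k+i)$ | $-2i(k+i)$ |
| (c) | $\{-1,\dots,-n\}$ | $0$ | $0$ | $4k^2$ | $0$ |

The last two columns show that

$$
d_k \text{ is an even integer, and } d_k=0 \text{ if and only if } k\in J. \tag{$*$}
$$

The functions $f_C$ are pairwise distinct: the parity of $f_C(0)$ determines $c$, and then $(*)$ determines $J$. Since they have integer coefficients, there is an integer $A>n$ such that any two of them differ by at least $1$ at every $x\ge A$. Choose an integer $B>4n^2+1$ such that $|f_C|<B-1$ on $[-2A,2A]$ for every $C$. For example, $A=4n^2$ and $B=70n^3$ will do.

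The *room* is the rectangle $Q=[-A,A]\times[-B,B]$. It contains all the segments $s_k$.

### Wedges

A *wedge* is a closed convex cone bounded by two non-collinear rays from a common point, its *tip*. Put $\delta=1/10$. We use three wedges for each $k\in I$ and one for each clause $C$.

| Wedge | Tip | Its rays pass through | Its *spike* is the part with |
|---|---|---|---|
| $L_k$ | $(k,\,2B)$ | $(k,0)$ and $(k-\delta,0)$ | $y\ge B$ |
| $R_k$ | $(k,\,-2B)$ | $(k,0)$ and $(k+\delta,0)$ | $y\le -B$ |
| $M_k$ | $(k+\delta,\,2B)$ | the two ends of $s_k$ | $y\ge B$ |
| $W_C$ | $(2A,\,f_C(2A))$ | $(0,f_C(0))$ and $(0,f_C(0)+(2c-1)\delta)$ | $x\ge A$ |

Thus $W_C$ is a thin sliver along the graph of $f_C$, lying below it if $c=0$ and above it if $c=1$. Its vertical thickness is $\delta\,(1-x/(2A))$, which is at most $2\delta$ for $|x|\le 2A$.

**Let $P$ be the union of the room and all the spikes.** Note that $P$ lies in the band $|y|\le 2B$. Call the strip $|x-k|\le 3\delta$ *column $k$*. The $2n$ columns are pairwise disjoint.

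**Lemma 2.** *For every $k\in I$:*

1. *$L_k\cap R_k\cap M_k=s_k$.*
2. *Within the band $|y|\le 2B$, the wedges $L_k,R_k,M_k$ lie in column $k$.*

*For every clause $C$ and every $z\in[0,1]^I$:*

3. *$G_z$ meets $W_C$ if and only if $z$ satisfies $C$.*

*Proof.* (1) The wedge $L_k$ lies in $x\le k$, the wedge $R_k$ lies in $x\ge k$, and both contain $s_k$. The wedge $M_k$ meets the line $x=k$ exactly in $s_k$.

(2) Within the band, points of $L_k$ and $R_k$ satisfy $|x-k|\le2\delta$. Each point of $M_k$ lies on a ray from the tip through some $(k,t)\in s_k$, so it satisfies

$$
x-k=\delta\,\frac{y-t}{2B-t}\qquad\text{with } 0\le t<B. \tag{$**$}
$$

For $|y|\le2B$ this has absolute value at most $3\delta$.

(3) The wedge $W_C$ meets the line $x=k$ in an interval of length less than $1$. This interval starts at height $f_C(k)=h_k+c-d_k$ and extends downwards if $c=0$, upwards if $c=1$. If $k\in J$, then $d_k=0$, so the interval meets $s_k$ exactly at the endpoint $(k,h_k+c)$. If $k\notin J$, then $|d_k|\ge2$ by $(*)$, so the interval misses $s_k$. ∎

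**Lemma 3.** *$P$ is a simple polygon. For each of the wedges $W$ above:*

1. *every point of $P$ that sees the tip of $W$ lies in $W$;*
2. *every point of $W\cap Q$ sees the whole room and the whole spike of $W$.*

*Proof.* Each spike is a triangle. The spikes of $L_k,R_k,M_k$ lie in column $k$, and hence in $|x|<A$. The clause spikes lie in $x\ge A$, $|y|<B$. So every spike meets $Q$ exactly in its base, which lies in the relative interior of a side of $Q$.

The spikes are pairwise disjoint. Two clause spikes are disjoint because each stays within vertical distance $2\delta$ of its graph, and the graphs are at least $1$ apart for $x\ge A$. It remains to compare the three spikes in one column $k$. The spike of $R_k$ is below the room and the other two are above it. Of those two, the spike of $L_k$ has $x\le k$, while that of $M_k$ has $x>k$ by $(**)$. Hence $P$ is a simple polygon.

(1) Near the tip of $W$, the polygon coincides with $W$. So a segment in $P$ that starts at the tip runs along a ray of the cone $W$.

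(2) Let $g\in W\cap Q$. It sees $Q$ because $Q$ is convex. If $q$ is in the spike of $W$, then the segment $gq$ lies in $W$, so it meets the base of the spike at some point $r$. By convexity, $gr$ lies in the room and $rq$ lies in the spike. ∎

## 4. Proof of the theorem

Let $X\subseteq P$ be any set containing the tips of all the wedges. This covers $X=P$ and every $X$ that contains the vertices of $P$.

Suppose that $G$ guards $X$. By Lemma 3(1), $G$ meets every wedge. By Lemma 2(2), it then has a point in each of the $2n$ disjoint columns, so $|G|\ge 2n$. If $|G|=2n$, then its only point in column $k$ must lie in all of $L_k$, $R_k$ and $M_k$. That point is on $s_k$ by Lemma 2(1). Thus $G=G_z$ for some $z\in[0,1]^I$, and $z\in Z$ by Lemma 2(3).

Conversely, let $z\in Z$. The set $G_z$ lies in $Q$ and meets every wedge, by Lemma 2(1) and 2(3). By Lemma 3(2), it guards all of $P$.

Since $Z\neq\emptyset$, the minimum number of guards is $2n$, and

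$$
V(P,X)=\{G_z:z\in Z\}=V(P).
$$

The segments $s_k$ have length $1$ and are at distance at least $1$ from one another. The Hausdorff distance between $G_z$ and $G_{z'}$ is therefore exactly $\max_k|z_k-z'_k|$. So $z\mapsto G_z$ is a homeomorphism from $Z$ onto $V(P)$, and Lemma 1 gives $V(P)\cong S$.

Finally, there are $6n+(|E|+n+1)$ spikes, so $P$ has $21n+3|E|+7=O(n^2)$ vertices. Each vertex is the intersection of two rational lines. ∎

## 5. Comparison with the earlier proof

Both proofs start from a triangulation, force guards onto segments, and test clauses with spikes. The proof in [7] needs four further steps:

- a cited theorem converting simplicial complexes to cubical ones;
- a conversion from disjunctive to conjunctive normal form;
- the copying gadget, with its projection lemma and its analysis of partially visible walls;
- a layout argument that shrinks the gadgets and moves a wall until nothing interferes.

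Lemma 1 replaces the first two steps, the third is not needed, and fixed coordinates replace the fourth. Every convex piece of our polygon is seen entirely by a single guard, so Lemma 3 is all the visibility analysis required.

The paper [7] also proves a separate result, that closed surfaces of genus $g$ have galleries with $O(g)$ vertices. That bound is not reproved here. For those surfaces, the general construction above gives $O(g^2)$ vertices.
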